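\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\quot}{quot}
\DeclareMathOperator{\core}{core}

\title{Hook Formulas for Reflection Groups,\\
Calogero--Moser Spaces and Kawanaka's Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our first aim is to extend the hook-content formula and Kawanaka's formula
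for the $q$-Frobenius--Schur indicator from symmetric groups to arbitrary
finite complex reflection groups. We prove them, without using the
classification, for the characters that give smooth points of a
Calogero--Moser space. For an arbitrary character we obtain as many content
factors as half the dimension of its symplectic leaf. The second aim is a
hyperoctahedral analogue of Kawanaka's conjecture on Macdonald polynomials.
We prove a Littlewood-type product formula for the wreath Macdonald
polynomials of order two, for every $2$-core.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Kawanaka's $q$-Littlewood identity \cite{Ka1} has been developed in several
directions. Ishikawa and Wakayama \cite{IW} derived it from the minor
summation formula of Pfaffians. Its extension to Macdonald polynomials,
conjectured in \cite{Ka1}, was proved by Langer, Schlosser and Warnaar
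\cite{LSW}; see \cite{Ra} and \cite{RW} for elliptic and bounded Littlewood
identities.

The identity arose from a question about a reflection group $W$ and an
irreducible character $\chi$. Consider the two averages
\begin{align}
M_\chi(q,u)&=\frac1{|W|}\sum_{w\in W}\chi(w)\frac{\det(1+uw)}{\det(1-qw)},
\label{defM}\\
\Psi_\chi(q)&=\frac1{|W|}\sum_{w\in W}\chi(w^2)\frac{\det(1+qw)}{\det(1-qw)}.
\label{defPsi}
\end{align}
The first is a Molien series and the second is Kawanaka's
$q$-Frobenius--Schur indicator. For symmetric groups both are products over
the cells of a Young diagram, and the product formula for $\Psi_\chi$ is
equivalent to the $q$-Littlewood identity. Kawanaka \cite{Ka2} went on to
compute $\Psi_\chi$ for the imprimitive groups. For Weyl groups, Gyoja,
Nishiyama and Shimura \cite{GNS} computed $M_\chi$ and noticed that its
factorization appears to be governed by the two-sided cell of $\chi$. Gyoja,
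Nishiyama and Taniguchi \cite{GNT} computed $\Psi_\chi$ and found a hook
product whenever the cell carries a single character. These observations
rest on case-by-case calculation. Product formulas for $M_\chi$ are also known
for special characters, notably the trivial one \cite{So} and the reflection
character of a well-generated group \cite{RS}.

In this paper we give a general reason for such factorizations. Each $\chi$
determines a point of the Calogero--Moser space of $W$. We show that
$M_\chi$ has a linear factor in $u$ for every two dimensions of the
symplectic leaf through that point. At a smooth point we obtain a complete
hook-content formula. Under a symmetry condition on the parameter, which is
automatic for real groups, we also obtain Kawanaka's product with the same
hooks. An elementary sufficient condition for smoothness is that $\chi$ be
determined by its normalized values on reflections.

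The proofs use two properties of a natural module over the Calogero--Moser
space: it is compatible with exterior powers, and it is self-dual. The second
property also holds for Procesi bundles on symplectic resolutions. There it
gives a two-parameter identity, whose type $A$ case is Kawanaka's conjecture.
Its type $B$ case is, to our knowledge, the first Littlewood-type formula for
wreath Macdonald polynomials.

Let us state the limits of these results. For Weyl groups the individual
values of \eqref{defM} and \eqref{defPsi} were known, and what is new is the
criterion and its uniform proof. The criterion is expressed through
Calogero--Moser families. Their agreement with two-sided cells is the
conjecture of Gordon and Martino \cite{GM}, which we neither use nor prove.
At singular points we obtain no closed formula for $\Psi_\chi$.

The paper is arranged in the following way. Section~2 recalls
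Calogero--Moser spaces and proves the statement on exterior powers. The hook
formulas are stated in Section~3 and proved in Section~4. Section~5 treats
the two-parameter identity and can be read independently.

\section{Calogero--Moser spaces and exterior powers}

We first fix notation. Let $V$ be a complex vector space of dimension $n$ and
let $W\subset GL(V)$ be a finite group generated by reflections. Determinants
are taken on $V$. We write $S(V)$ and $\Lambda V$ for the symmetric and
exterior algebras, $E_\chi$ for a module affording $\chi$, and
$e=|W|^{-1}\sum_w w$. Thus $M_\chi$ is the Hilbert series of
$(S(V)\otimes\Lambda V\otimes E_\chi)^W$.

Let $\gamma$ be a complex class function on the set of reflections. The
rational Cherednik algebra $\cH=\cH_\gamma$ (at $t=0$) is the quotient of the
semidirect product of $W$ with the tensor algebra of $V\oplus V^*$ by the
relations
\begin{equation}\label{rel}
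[v,v']=[\xi,\xi']=0,\qquad
[\xi,v]=\sum_s\gamma_s\langle\xi,v-s(v)\rangle\,s
\end{equation}
for $v,v'\in V$ and $\xi,\xi'\in V^*$. It is graded by $\deg V=1$,
$\deg V^*=-1$, $\deg W=0$, and the word \emph{degree} always refers to this
grading. It is also filtered by the number of factors from $V\oplus V^*$, and
$\gr$ refers to this filtration. Let $Z$ be the centre of $\cH$. The variety
$\Spec Z$ is the \emph{Calogero--Moser space}. The Verma module is
\[
\Delta(\chi)=\cH\otimes_{S(V^*)\rtimes W}E_\chi=S(V)\otimes E_\chi ,
\]
where $E_\chi$ lies in degree $0$ and is killed by $V^*$.

We use the following standard facts, due to Etingof and Ginzburg \cite{EG},
Brown and Gordon \cite{BG}, and Gordon \cite{Go}.

\begin{prop}\label{facts}
\begin{enumerate}
\item We have $\gr\cH=S(V\oplus V^*)\rtimes W$ and
$\gr Z=S(V\oplus V^*)^W$. The first equality also holds over $\C[\tau]$ for
the parameter $\tau\gamma$.
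\item The ring $Z$ is a normal domain of dimension $2n$, finite over its
subring $S(V)^W\otimes S(V^*)^W$, and $e\cH e=Ze\cong Z$.
\item The $Z$-module $\cH e$ is finitely generated and maximal
Cohen--Macaulay, hence reflexive, and left multiplication gives
$\cH\cong\End_Z(\cH e)$.
\item The ring $Z$ has a Poisson bracket of degree $0$, which is
nondegenerate at smooth points. Each derivation $\{z,\cdot\}$ extends to a
derivation of $\cH$ that kills $W$.
\item The module $\Delta(\chi)$ has a unique graded simple quotient
$L(\chi)$. The $L(\chi)$ are pairwise non-isomorphic, and they are all the
simple $\cH$-modules killed by the homogeneous nonconstant elements of
$S(V)^W$ and $S(V^*)^W$.
\end{enumerate}
\end{prop}

An element of $Z$ of negative degree kills $E_\chi$, and hence all of
$\Delta(\chi)$. An element of degree $0$ acts on $\Delta(\chi)$ by a scalar.
Let $\m_\chi$ be the annihilator of $L(\chi)$ in $Z$. It is the maximal ideal
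spanned by the homogeneous elements of nonzero degree and by the elements of
degree $0$ whose scalar vanishes.

\begin{defi}
Two characters belong to the same \emph{Calogero--Moser family} if they have
the same ideal $\m_\chi$. We denote by $2d(\chi)$ the rank of the Poisson
bracket at $\m_\chi$, that is, the dimension of the symplectic leaf through
this point. We call $\chi$ \emph{smooth} for $\gamma$ if $\Spec Z$ is smooth
at $\m_\chi$. In that case $d(\chi)=n$.
\end{defi}

The next lemma is known (see \cite{Go} and \cite{BST}). Since it makes
smoothness easy to test, we include the argument.

\begin{lem}\label{single}
A character that is alone in its Calogero--Moser family is smooth.
\end{lem}
{\it Proof.}
Complete at $\m_\chi$. The algebra $\widehat\cH$ has one simple module, so it
has one indecomposable projective module. This is $\widehat\cH e$, whose
endomorphism ring is the local ring $\widehat Z$. Hence $\widehat\cH$ is a
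matrix algebra over $\widehat Z$. By Proposition~\ref{facts}(1), $\cH$ has
finite global dimension, so $L(\chi)$ has finite projective dimension over
$\widehat\cH$. The residue field of $\widehat Z$ therefore has finite
projective dimension, and $\widehat Z$ is regular.
$\Box$
\medbreak

For a finite-dimensional $W$-module $\rho$, placed in degree $0$, put
\[
P(\rho)=(\rho\otimes\cH e)^W .
\]
This is a graded reflexive $Z$-module. We need a local description of it.

Let $z$ be a closed point of $\Spec Z$, let $\widehat Z$ be the completion at
$z$, and write $\widehat N=N\otimes_Z\widehat Z$. Choose
$\xi\in V^*=\Spec S(V)$ above the image of $z$ in $V^*/W$, and let $W_\xi$ be
its stabilizer. The ring $S(V)\otimes_{S(V)^W}\widehat Z$ contains orthogonal
idempotents with sum $1$, indexed by the orbit of $\xi$ and permuted by $W$.
Let $f$ be the one indexed by $\xi$. For any $W$-equivariant module $N$ over
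$S(V)\otimes_{S(V)^W}Z$, multiplication by $f$ gives
\begin{equation}\label{local}
(\rho\otimes\widehat N)^W\cong(\rho\otimes f\widehat N)^{W_\xi}.
\end{equation}
Taking $\rho$ trivial shows that $(f\widehat\cH e)^{W_\xi}$ is the free
$\widehat Z$-module with basis $fe$. The same discussion applies with
$S(V^*)$ in place of $S(V)$.

The following theorem is modelled on the familiar fact that the hook
components of Haiman's Procesi bundle \cite{H2} are exterior powers of a
single bundle. We write $N^\vee$ for the $Z$-dual of $N$.

\begin{thm}\label{exterior}
For every $k\ge0$ there is an isomorphism of graded $Z$-modules
\[
P(\Lambda^kV)\cong\bigl(\Lambda^k_ZP(V)\bigr)^{\vee\vee}.
\]
\end{thm}
{\it Proof.}
Choose a nonzero homogeneous $\delta\in S(V)^W$ that vanishes at every point
of $V^*$ with nontrivial stabilizer, and put
\[
B=S(V)\otimes_{S(V)^W}Z[\delta^{-1}] .
\]
This commutative ring is a Galois extension of $Z[\delta^{-1}]$ with group
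$W$. Since $(\cH e)^W=Ze$, Galois descent shows that $r\otimes z\mapsto rze$
is an isomorphism $B\to\cH e[\delta^{-1}]$. We use it to regard $\cH e$ as a
graded submodule of $B$, with $e$ corresponding to $1$.

All the modules $P(\Lambda^kV)$ now lie in the algebra
$(\Lambda V\otimes B)^W$. Multiplication in this algebra defines a graded map
\[
\Lambda^k_ZP(V)\longrightarrow(\Lambda^kV\otimes B)^W .
\]
By Galois descent again, it becomes bijective when $\delta$ is inverted. Its
kernel is thus torsion, and its image $I_k$ has the same double dual as
$\Lambda^k_ZP(V)$. As $Z$ is normal and $P(\Lambda^kV)$ is reflexive, it is
enough to prove that $I_k=P(\Lambda^kV)$ outside a closed set of codimension
at least two.

The points $\xi$ for which $V^{W_\xi}$ has codimension at least two form a
finite union of subspaces of $V^*$ of codimension at least two. By
Proposition~\ref{facts}(2), the part of $\Spec Z$ above them also has
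codimension at least two. Let $z$ be any other closed point and put
$C=W_\xi$. Then $V=V^C\oplus V_1$ as a $C$-module, with $\dim V_1\le1$.

For $N=B$ the isomorphisms \eqref{local} respect products. They identify the
completion of $P(\Lambda^kV)$ with
\begin{equation}\label{split}
\bigl(\Lambda^kV^C\otimes\widehat Zf\bigr)\oplus
\bigl(\Lambda^{k-1}V^C\wedge N_1\bigr),
\qquad N_1=(V_1\otimes f\widehat\cH e)^C .
\end{equation}
Since $\dim V_1\le1$, we have $N_1\wedge N_1=0$. Hence the $k$-fold products
of elements of $(V^C\otimes\widehat Zf)\oplus N_1$ span exactly the module
\eqref{split}. So $I_k$ and $P(\Lambda^kV)$ agree after completion at $z$,
and by faithful flatness they agree at $z$.
$\Box$

\section{Hook formulas for reflection groups}

In this section we state the hook formulas and give some examples. The two
theorems are proved in Section~4. The first one applies to every irreducible
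character and every parameter $\gamma$.

\begin{thm}\label{contents}
Let $\mathcal F$ be a Calogero--Moser family and let $d$ be the common value
of $d(\chi)$ on it. There are integers $c_1,\dots,c_d$, depending only on
$\mathcal F$ and $\gamma$, such that for every $\chi\in\mathcal F$
\begin{equation}\label{eqcontents}
M_\chi(q,u)=\prod_{i=1}^{d}(1+uq^{c_i})\;\sum_{j=0}^{n-d}m_{\chi,j}(q)\,u^j .
\end{equation}
Each $m_{\chi,j}$ is a rational function whose expansion at $q=0$ has
nonnegative integer coefficients.
\end{thm}

For smooth characters the factorization is complete.

\begin{thm}\label{hooks}
Suppose that $\chi$ is smooth for $\gamma$.
\begin{enumerate}
\item There are integers $b\ge0$, $c_1,\dots,c_n$ and $h_1,\dots,h_n>0$ such
that
\begin{equation}\label{hookcontent}
M_\chi(q,u)=q^{b}\prod_{i=1}^n\frac{1+uq^{c_i}}{1-q^{h_i}} .
\end{equation}
\item Assume that $\gamma_s=\gamma_{s^{-1}}$ for all reflections $s$. Then,
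with the same integers,
\begin{equation}\label{indicator}
\Psi_\chi(q)=q^{m}\prod_{i=1}^n\frac{1+q^{h_i}}{1-q^{h_i}},
\qquad m=n+2b+\sum_{i=1}^n(c_i-h_i).
\end{equation}
If $\chi$ is real-valued, then $m=0$.
\end{enumerate}
\end{thm}

The assumption in (2) is automatic when all reflections have order two, and
in particular for finite Coxeter groups. Putting $u=-q^N$ in
\eqref{hookcontent} and letting $q\to1$, we get
\[
\frac1{|W|}\sum_{w\in W}\chi(w)N^{\dim V^w}=\prod_{i=1}^n\frac{N+c_i}{h_i},
\qquad
\chi(1)=\frac{|W|}{h_1\cdots h_n}.
\]
So the $h_i$ and the $c_i$ play the roles of hook lengths and contents.

The following consequence can be checked on a character table.

\begin{cor}\label{elementary}
If $\chi$ is determined among the irreducible characters by the numbers
$\chi(s)/\chi(1)$, where $s$ runs over the reflections, then
\eqref{hookcontent} holds. If it is determined by the real parts of these
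numbers, then \eqref{indicator} holds as well.
\end{cor}
{\it Proof.}
Let $(v_i)$ and $(\xi_i)$ be dual bases of $V$ and $V^*$. By \eqref{rel}, the
Euler element $\sum_iv_i\xi_i+\sum_s\gamma_ss$ is central. It acts on
$\Delta(\chi)$ by the scalar $\sum_s\gamma_s\chi(s)/\chi(1)$. Under the first
hypothesis this scalar separates $\chi$ from all other characters when
$\gamma$ is generic. Under the second it does so when $\gamma$ is generic
subject to $\gamma_s=\gamma_{s^{-1}}$. Now apply Lemma~\ref{single} and
Theorem~\ref{hooks}.
$\Box$

\begin{ex}
Let $W=\mathfrak S_n$ act on $\C^n$ and let $\gamma\ne0$. The
Calogero--Moser space is smooth \cite{EG}. The series $M_{\chi^\lambda}(q,0)$
equals $s_\lambda(1,q,q^2,\dots)$, so the $h_i$ are the hook lengths of
$\lambda$ \cite[I.3]{Ma}. Multiplying \eqref{indicator} by $s_\lambda(x)$ and
summing \eqref{defPsi} over cycle types gives Kawanaka's $q$-Littlewood
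identity
\[
\sum_\lambda\prod_{\alpha\in\lambda}
\frac{1+q^{h(\alpha)}}{1-q^{h(\alpha)}}\,s_\lambda(x)
=\prod_i\frac{(-qx_i;q)_\infty}{(x_i;q)_\infty}\prod_{i<j}\frac1{1-x_ix_j}.
\]
\end{ex}

\begin{ex}
The primitive group $G_4$ has rank $2$ and order $24$. Its character $\chi$
of degree $3$ is the only one with $\operatorname{Re}\chi(s)=0$ on
reflections, so both parts of Corollary~\ref{elementary} apply. Direct
summation confirms this:
\[
M_\chi=\frac{q^2(1+uq^{-1})(1+uq)}{(1-q^2)(1-q^4)},\qquad
\Psi_\chi=\frac{(1+q^2)(1+q^4)}{(1-q^2)(1-q^4)} .
\]
\end{ex}

\begin{rem}
Neither hypothesis of Theorem~\ref{hooks}(2) can be omitted. The quaternionic
character of $G_4$ is smooth for generic $\gamma$, but has $\Psi_\chi(0)=-1$.
For the reflection character of the Weyl group of type $G_2$ one finds
\[
\Psi_\chi(q)=\frac{1+q^2+4q^4+q^6+q^8}{(1-q^2)(1-q^6)},
\]
and the zeros of the numerator do not lie on the unit circle.
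\end{rem}

\section{Proofs by localization}

Fix $\chi$ and put $\m=\m_\chi$. A subscript $\m$ will denote localization at
the elements of degree $0$ of $Z$ that lie outside $\m$. The ring $Z_\m$ is
graded, and $\m$ generates its unique maximal graded ideal. The inverted
elements act on $\Delta(\chi)$ by nonzero scalars, so $\Delta(\chi)$ is an
$\cH_\m$-module.

\begin{lem}\label{summand}
The module $P(V)_\m$ has a graded free direct summand of rank $d=d(\chi)$.
\end{lem}
{\it Proof.}
We may assume $d>0$. Let $J\subset Z$ be the ideal generated by the
determinants
\[
\det\bigl(\varphi_i(p_j)\bigr)_{1\le i,j\le d},
\qquad \varphi_i\in P(V)^\vee,\quad p_j\in P(V).
\]
Homogeneous $\varphi_i$ and $p_j$ suffice to generate it. If one of the
resulting determinants lies outside $\m$, it has degree $0$ and is a unit of
$Z_\m$. The corresponding $p_j$ are then a basis of the required summand. So
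we must show that $\m$ does not belong to the zero set $Y$ of $J$.

We first bound the dimension of $Y$. At a closed point $z$ above
$\xi\in V^*$, formula \eqref{local} exhibits the free module
$V^{W_\xi}\otimes\widehat Zfe$ as a direct summand of the completion of
$P(V)$. The formation of $J$ commutes with flat base change. Hence $z\in Y$
forces $\dim V^{W_\xi}<d$. Since $\xi$ lies in $(V^*)^{W_\xi}$, which has the
same dimension, the image of $Y$ in $V^*/W$ has dimension at most $d-1$. The
same argument with $S(V^*)$ bounds its image in $V/W$. By
Proposition~\ref{facts}(2), we get $\dim Y\le2d-2$.

Next let $D=\{z,\cdot\}$ with $z\in Z$. By Proposition~\ref{facts}(4), $D$
acts on $P(V)$, and hence on $P(V)^\vee$, in such a way that
\[
D(\varphi(p))=(D\varphi)(p)+\varphi(Dp).
\]
Thus $D(J)\subset J$. In characteristic zero $D$ also preserves the radical
of $J$, so the bracket descends to the reduced variety $Y$. Its rank is at
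most $\dim Y$ at the smooth points of $Y$, and by semicontinuity at all
points of $Y$. The rank at $\m$ is $2d>\dim Y$. Therefore $\m\notin Y$.
$\Box$
\medbreak

\noindent
{\it Proof of Theorem~\ref{contents}.}
Write $P(V)_\m=F\oplus P'$, where $F$ is free on homogeneous generators of
degrees $c_1,\dots,c_d$. This decomposition involves only $\m$. Put
$P'_j=(\Lambda^jP')^{\vee\vee}$, which is zero for $j>n-d$ because $P'$ has
rank $n-d$. Theorem~\ref{exterior} gives
\begin{equation}\label{decomp}
P(\Lambda^kV)_\m\cong\bigoplus_{i+j=k}\Lambda^iF\otimes_{Z_\m}P'_j .
\end{equation}

Now consider the graded projective right $\cH_\m$-modules
$Q_k=(\Lambda^kV\otimes\cH_\m)^W$. They satisfy
\[
Q_ke=P(\Lambda^kV)_\m,\qquad
Q_k\otimes_{\cH_\m}\Delta(\chi)=(\Lambda^kV\otimes S(V)\otimes E_\chi)^W .
\]
By Proposition~\ref{facts}(3), the functor $Q\mapsto Qe$ is fully faithful on
finitely generated graded projective right modules. Since $P'_j$ is a summand
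of $Q_je$, it equals $Q'_je$ for a summand $Q'_j$ of $Q_j$. Full faithfulness
then lifts \eqref{decomp} to
\[
Q_k\cong\bigoplus_{i+j=k}\Lambda^iF\otimes_{Z_\m}Q'_j .
\]
Tensor with $\Delta(\chi)$ and take Hilbert series. This gives
\eqref{eqcontents}, where $m_{\chi,j}$ is the Hilbert series of
$Q'_j\otimes_{\cH_\m}\Delta(\chi)$. These series are rational because
$M_\chi$ is.
$\Box$
\medbreak

For the rest of this section $\chi$ is smooth. Then $Z_\m$ is regular, so the
maximal Cohen--Macaulay module $\cH_\m e$ is graded free. By
Proposition~\ref{facts}(3), the functor $N\mapsto eN$ is an equivalence from
graded $\cH_\m$-modules to graded $Z_\m$-modules, with inverse
$\cH_\m e\otimes_{Z_\m}-$. The next lemma is essentially due to Bellamy
\cite{Be}.

\begin{lem}\label{parameters}
The ring $Z_\m$ has a regular system of parameters
$a_1,\dots,a_n,\allowbreak a'_1,\dots,a'_n$ with $\deg a_i=h_i>0$ and
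$\deg a'_i=-h_i$. We have
\[
Z_\m/(a'_1,\dots,a'_n)=\C[a_1,\dots,a_n],
\]
and $e\Delta(\chi)$ is free of rank one over this polynomial ring.
\end{lem}
{\it Proof.}
The bracket gives a nondegenerate alternating form of degree $0$ on
$\m/\m^2$. So we may choose homogeneous parameters of degrees $\pm h_i$ with
$h_i\ge0$.

Consider the quotient of $Z_\m$ by some of these parameters. Its $\m$-adic
associated graded ring is the polynomial ring in the remaining ones. By
Krull's intersection theorem, a nonzero homogeneous element of the quotient
has a nonzero leading form of the same degree.

If we divide by all the parameters of nonzero degree, the quotient is
therefore concentrated in degree $0$. The nonconstant homogeneous elements of
$S(V)^W$ and $S(V^*)^W$ vanish in it, so it has dimension zero by
Proposition~\ref{facts}(2). Thus all $h_i$ are positive. If we divide by the
$a'_i$, the quotient contains $\C[a_1,\dots,a_n]$ and has the same finite
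dimension as this subring in each degree. So the two rings coincide.

The $a'_i$ have negative degree and kill $\Delta(\chi)$. Hence
$e\Delta(\chi)=(S(V)\otimes E_\chi)^W$ is a nonzero finitely generated graded
module over $\C[a_1,\dots,a_n]$. It is free over $S(V)^W$ by Chevalley's
theorem, so it has depth $n$ and is free over $\C[a_1,\dots,a_n]$. Its
endomorphisms of degree $0$ are those of $\Delta(\chi)$, namely the scalars.
Its rank is therefore one.
$\Box$
\medbreak

\noindent
{\it Proof of Theorem~\ref{hooks}(1).}
Let $b$ be the degree of a generator of $e\Delta(\chi)$. By
Lemma~\ref{parameters}, we have $M_\chi(q,0)=q^b/\prod_i(1-q^{h_i})$. Now
apply Theorem~\ref{contents} with $d=n$.
$\Box$
\medbreak

From now on assume $\gamma_s=\gamma_{s^{-1}}$. We shall express $\Psi_\chi$ as
the trace of an involution and compute that trace in two ways. Put
\[
\theta(v)=v,\qquad\theta(\xi)=\xi,\qquad\theta(w)=\det(w)^{-1}w^{-1},
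\]
and let $e'=\theta(e)=|W|^{-1}\sum_w\det(w)\,w$.

\begin{lem}\label{theta}
The map $\theta$ extends to an anti-involution of $\cH$ of degree $0$. It is
the identity on $Z$ and on $e'\cH e$.
\end{lem}
{\it Proof.}
For a reflection $s$ we have $v-s^{-1}(v)=-\det(s)^{-1}(v-s(v))$. Since
$\gamma_s=\gamma_{s^{-1}}$, it follows that $\theta$ changes the sign of both
sides of the last relation in \eqref{rel}. The remaining relations are
clearly preserved, and $\theta^2=1$.

The filtered spaces $Z$ and $e'\cH e$ are stable under $\theta$. An involution
that acts trivially on the associated graded space is the identity, so it
suffices to look at $\gr Z$ and $\gr(e'\cH e)$. On
$\gr Z=S(V\oplus V^*)^W$ the action is trivial. The space $\gr(e'\cH e)$
consists of the elements $re$, where $r\in S(V\oplus V^*)$ satisfies
$w(r)=\det(w)^{-1}r$ for all $w$. For these, $\theta(re)=e'r=re$.
$\Box$
\medbreak

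A left $\cH$-module $N$ becomes a right module $N^\theta$ by the rule
$p\cdot a=\theta(a)p$. If $K$ is a graded projective resolution of
$\Delta(\chi)$, the complex $K^\theta\otimes_\cH K$ carries the involution
\[
\sigma(p\otimes p')=(-1)^{ij}\,p'\otimes p\qquad(p\in K_i,\ p'\in K_j).
\]
The induced involution of $\Tor^\cH(\Delta(\chi)^\theta,\Delta(\chi))$ does
not depend on $K$, because $\phi\otimes\phi$ commutes with $\sigma$ for any
comparison map $\phi$ between resolutions. Define
\[
I_\chi(q)=\sum_{i,k}(-1)^iq^k
\tr\bigl(\sigma\,\big|\,\Tor_i^\cH(\Delta(\chi)^\theta,\Delta(\chi))_k\bigr).
\]
The proof of Lemma~\ref{first} shows that these graded pieces are
finite-dimensional.

Both evaluations of $I_\chi$ use the usual computation of the second Adams
operation on a Koszul complex (compare \cite{GS}).

\begin{lem}\label{koszul}
Let $R$ be a commutative $\C$-algebra, let $N\subset R$ be the span of a
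regular sequence, and let $K=R\otimes\Lambda N$ be its Koszul complex. Then
$H_i(K\otimes_RK)=R/(N)\otimes\Lambda^iN$, and the signed flip acts on this
space by $(-1)^i$.
\end{lem}
{\it Proof.}
We have $K\otimes_RK=R\otimes\Lambda(N\oplus N)$, and the signed flip is the
algebra automorphism that exchanges the two copies of $N$. The diagonal copy
of $N$ gives a resolution of $R/(N)$. On the antidiagonal copy the
differential vanishes and the flip is $-1$.
$\Box$

\begin{lem}\label{first}
We have $I_\chi(q)=q^{-n}\Psi_\chi(q)$.
\end{lem}
{\it Proof.}
Work over $\C[\tau]$ with the parameter $\tau\gamma$. By
Proposition~\ref{facts}(1), inducing the Koszul resolution of $E_\chi$ over
$S(V^*)$ gives a projective resolution
\[
K_i=\cH\otimes_{\C W}(\Lambda^iV^*\otimes E_\chi)
\]
of $\Delta(\chi)$, and it remains one at every value of $\tau$. The bounded
complex $K^\theta\otimes_\cH K$ consists of flat $\C[\tau]$-modules. It has
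the same homology as $\Delta(\chi)^\theta\otimes_\cH K$, which is finitely
generated over $\C[\tau]$ in each degree.

In a fixed degree, each eigenspace of $\sigma$ is thus a bounded complex of
flat $\C[\tau]$-modules with finitely generated homology. By the universal
coefficient theorem, its specializations at $\tau=1$ and $\tau=0$ have the
same Euler characteristic. So we may compute $I_\chi$ at $\tau=0$.

There $\cH=R\rtimes W$ with $R=S(V\oplus V^*)$, and
$K=R\otimes\Lambda V^*\otimes E_\chi$. The complex $K^\theta\otimes_\cH K$ is
the part of $K\otimes_RK$ on which $W$ acts by $\det^{-1}$. By
Lemma~\ref{koszul}, its $i$th homology is the $\det^{-1}$-part of
\[
S(V)\otimes\Lambda^iV^*\otimes E_\chi\otimes E_\chi ,
\]
and $\sigma$ acts as $(-1)^i$ times the flip of the last two factors. The
composite of this flip with $w$ has trace $\chi(w^2)$ on
$E_\chi\otimes E_\chi$. Hence
\[
I_\chi(q)=\frac1{|W|}\sum_{w\in W}\det(w)\,\chi(w^2)\,
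\frac{\det(1+q^{-1}w^{-1})}{\det(1-qw)}=q^{-n}\Psi_\chi(q).\quad\Box
\]

\noindent
{\it Proof of Theorem~\ref{hooks}(2).}
Since $\theta$ fixes $Z$, localization at $\m$ commutes with $\sigma$, and it
does not change the Tor groups. Let $K'$ be the Koszul complex of
$a'_1,\dots,a'_n$ over $Z_\m$, shifted so that $K'_0$ is generated in degree
$b$. By Lemma~\ref{parameters}, it resolves $e\Delta(\chi)$. So
$K=\cH_\m e\otimes_{Z_\m}K'$ is a projective resolution of $\Delta(\chi)$.

The map $p\otimes p'\mapsto\theta(p)p'$ identifies
$(\cH e)^\theta\otimes_\cH\cH e$ with $e'\cH e$. It carries the flip to
$\theta$, which is the identity by Lemma~\ref{theta}. Therefore
\[
K^\theta\otimes_{\cH_\m}K
=e'\cH_\m e\otimes_{Z_\m}(K'\otimes_{Z_\m}K'),
\]
and $\sigma$ acts only through the signed flip of $K'\otimes K'$.

By Theorem~\ref{exterior}, the module $e'\cH_\m e\cong P(\Lambda^nV)_\m$ is
free of rank one, with a generator of degree $c_1+\dots+c_n$.
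Lemma~\ref{koszul} now gives
\[
I_\chi(q)=q^{2b+c_1+\dots+c_n}\prod_{i=1}^n\frac{1+q^{-h_i}}{1-q^{h_i}} .
\]
Comparison with Lemma~\ref{first} proves \eqref{indicator}. Finally,
$\Psi_\chi(0)$ is the ordinary Frobenius--Schur indicator. It is nonzero when
$\chi$ is real-valued, and this forces $m=0$.
$\Box$

\section{Kawanaka's $(q,t)$-Littlewood formula of type $B$}

Haiman \cite{H3} proposed analogues of the modified Macdonald polynomials for
wreath products, and Bezrukavnikov and Finkelberg \cite{BF} proved their
existence. See \cite{OS} for a survey and \cite{RoW} for recent identities.
We need the case of the hyperoctahedral group, and we begin with the
definitions.

Let $x=(x_1,x_2,\dots)$ and $y=(y_1,y_2,\dots)$ be two sets of variables. A
partition $\lambda$ has a $2$-core $\core\lambda$ and a $2$-quotient
$\quot\lambda=(\lambda^0,\lambda^1)$. Put
$s_{\quot\lambda}=s_{\lambda^0}(x)s_{\lambda^1}(y)$ and
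$n=|\lambda^0|+|\lambda^1|$. Let $\phi_a$ be the ring homomorphism given on
power sums by
\[
p_k(x)\mapsto p_k(x)-a^kp_k(y),\qquad p_k(y)\mapsto p_k(y)-a^kp_k(x).
\]
The \emph{wreath Macdonald polynomial} $H_\lambda(x,y;q,t)$ is determined by
\[
\phi_qH_\lambda\in\langle s_{\quot\mu}:\mu\ge\lambda\rangle,\qquad
\phi_{1/t}H_\lambda\in\langle s_{\quot\mu}:\mu\le\lambda\rangle
\]
and by the condition that $s_{(n)}(x)$ has coefficient $1$. Here $\mu$ has the
same size and core as $\lambda$, and $\le$ is the dominance order. The
coefficient of $s_{(1^n)}(y)$ in $H_\lambda$ is a Laurent monomial, which we
denote by $T_\lambda(q,t)$.

For a cell $\alpha\in\lambda$ with arm length $a$ and leg length $l$, put
$h(\alpha)=a+l+1$ and
\[
D_\alpha=(1-q^{a+1}t^{-l})(1-q^{-a}t^{l+1}).
\]
We write $(z;q,t)_\infty=\prod_{i,j\ge0}(1-zq^it^j)$, and
$(z,z';q,t)_\infty$ for the product of two such symbols.

\begin{thm}\label{typeB}
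For every $2$-core $\kappa$,
\begin{multline}\label{eqB}
\sum_{\core\lambda=\kappa}
\frac{H_\lambda(x,y;q^2,t^2)}
{T_\lambda(q,t)\prod_{\alpha\in\lambda,\ h(\alpha)\text{ even}}D_\alpha}\\
=K(x)K(y)\prod_{i,j}(x_iy_j,\,q^2t^2x_iy_j;\,q^4,t^4)_\infty ,
\end{multline}
where
\[
K(x)=\prod_i(-qx_i,\,-tx_i;\,q^2,t^2)_\infty
\prod_{i<j}(q^2x_ix_j,\,t^2x_ix_j;\,q^4,t^4)_\infty .
\]
In particular, the sum does not depend on $\kappa$.
\end{thm}

The identity is understood degree by degree in $x$ and $y$, with coefficients
that are rational functions of $q$ and $t$.

\begin{ex}
For the empty core and $n=1$ we have $H_{(2)}=p_1(x)+q\,p_1(y)$ and
$H_{(1,1)}=p_1(x)+t\,p_1(y)$. The terms of degree one in \eqref{eqB} read
\[
\frac{p_1(x)+q^2p_1(y)}{(q-t)(1-q^2)}+\frac{p_1(x)+t^2p_1(y)}{(t-q)(1-t^2)}
=\frac{(q+t)(p_1(x)+p_1(y))}{(1-q^2)(1-t^2)} .
\]
\end{ex}

We deduce the theorem from a trace formula. Let $W\subset GL(V)$ be a real
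reflection group and put $R=S(V\oplus V)$. The torus $\mathbb T=(\C^*)^2$ acts
on the two copies of $V$ with weights $q$ and $t$. Suppose that
$X\to\Spec R^W$ is a $\mathbb T$-equivariant projective symplectic resolution
with finitely many fixed points. By a \emph{Procesi bundle} we mean a
$\mathbb T$-equivariant vector bundle $\cP$ on $X$ of rank $|W|$, with an
equivariant isomorphism of $R^W$-algebras
\[
\End(\cP)\cong R\rtimes W,
\]
such that $H^i(X,\cP\otimes\cP^*)=0$ for $i>0$.

The generic fibre of $\cP$ is then the fraction field of $R$, since this is
the only module of its dimension over the central simple algebra
$\operatorname{Frac}(R)\rtimes W$. So all fibres afford the regular
representation of $W$. In particular, the isotypic parts $\cP_{1}$ and
$\cP_{\det}$ are line bundles. As before, $\theta$ denotes the
anti-involution of $R\rtimes W$ that fixes $R$ and sends $w$ to
$\det(w)w^{-1}$.

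\begin{lem}\label{selfdual}
Let $\cB$ be the sheaf of bilinear forms $\beta$ on $\cP$ that satisfy
\[
\beta(ap,p')=\beta(p,\theta(a)p')\qquad(a\in R\rtimes W).
\]
Then $\cB$ is a line bundle, its local generators are symmetric and
nondegenerate, and $\cB^{-1}\cong\cP_1\otimes\cP_{\det}$ equivariantly.
\end{lem}
{\it Proof.}
At the generic point such forms make up a space of dimension one, by Schur's
lemma. It is spanned by the symmetric form
\[
(r,r')\mapsto\delta^{-1}\sum_{w\in W}\det(w)\,w(rr'),
\]
where $\delta$ is a nonzero anti-invariant element of $R$. The sheaf $\cB$ is
the kernel of a map of vector bundles. It is thus reflexive of rank one, and
hence a line bundle on the smooth variety $X$.

The locus where a generator of $\cB$ degenerates is a divisor or is empty. So
it suffices to prove nondegeneracy outside codimension two. The points of
$\Spec R$ whose stabilizer is neither trivial nor generated by one reflection
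form a set of codimension at least four. Symplectic resolutions are semismall
\cite{Kal}, so the corresponding subset of $X$ has codimension at least two.

Take any other closed point of $X$, and let $\widehat\cP$ be the completion of
$\cP$ there. Choose a point of $\Spec R$ above its image, and let $C$ be the
stabilizer of that point. The completion of $R$ along its orbit acts on
$\widehat\cP$. If $f$ is the idempotent of the chosen point, then
\[
\widehat\cP=\bigoplus_{w\in W/C}w\,f\widehat\cP ,
\]
and $f\widehat\cP$ is free of rank $|C|$. The $C$-invariants of the completed
local ring of $R$ form the completed local ring of $R^W$. They therefore act
on $f\widehat\cP$ by scalars.

If $C=1$, let $\beta_0$ be any nondegenerate form on $f\widehat\cP$. If
$C=\{1,s\}$, choose a basis $p_+,p_-$ with $sp_\pm=\pm p_\pm$, and define
\[
\beta_0(p_+,p_-)=\beta_0(p_-,p_+)=1,\qquad
\beta_0(p_+,p_+)=\beta_0(p_-,p_-)=0 .
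\]
A function that is odd under $s$ acts in this basis by an antidiagonal
matrix, and every such matrix is self-adjoint for $\beta_0$. Moreover
$\beta_0(sp,sp')=-\beta_0(p,p')$.

In both cases, extend $\beta_0$ to $\widehat\cP$ by making distinct summands
orthogonal and putting $\beta(wp,wp')=\det(w)\beta_0(p,p')$. The result is a
nondegenerate section of the completion of $\cB$. So the local generators of
$\cB$ are nondegenerate. They pair $\cP_1$ perfectly with $\cP_{\det}$, which
gives the last assertion.
$\Box$
\medbreak

For a fixed point $z\in X^{\mathbb T}$, let $H_z(g;q,t)$ be the character of
$W\times\mathbb T$ on the fibre of $\cP$ at $z$. Let $T_z$ be the weight of
$\cP_1\otimes\cP_{\det}$ at $z$. Put $D_z=\prod(1-\omega)$, where $\omega$
runs over the weights of the cotangent space. The proof of the next theorem
follows the classical Frobenius--Schur argument, in which one computes the
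trace of a transposition map on a group algebra.

\begin{thm}\label{trace}
For every $g\in W$,
\begin{equation}\label{eqtrace}
\sum_{z\in X^{\mathbb T}}\frac{H_z(g;q^2,t^2)}{T_zD_z}
=\sum_{w\in W,\ w^2=g}\frac{\det(w)}{\det(1-qw)\det(1-tw)} .
\end{equation}
\end{thm}
{\it Proof.}
By Lemma~\ref{selfdual}, the map
$p\otimes p'\otimes\beta\mapsto\beta(p',\cdot)\,p$ identifies
$\cP\otimes\cP\otimes\cB$ with the endomorphism bundle of $\cP$. Since the
forms are symmetric, the flip of the two factors $\cP$ corresponds to taking
adjoints. On global sections the adjoint is $\theta$, by the definition of
$\cB$. Consider the bundle automorphism
\[
\Theta(p\otimes p'\otimes\beta)=gp'\otimes p\otimes\beta .
\]
It has finite order and commutes with $\mathbb T$. We compute the
$\mathbb T$-equivariant trace of $\Theta$ on cohomology in two ways.

At a fixed point $z$, the composite of $\Theta$ with $(q,t)\in\mathbb T$ has
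trace $H_z(g;q^2,t^2)/T_z$ on the fibre. The localization formula, applied to
the eigenbundles of $\Theta$, gives the left-hand side of \eqref{eqtrace}.

On the other hand, the only cohomology is $R\rtimes W$ in degree zero. For
$r\in R$ and $w\in W$ we have
\[
\Theta(rw)=g\,\theta(rw)=\det(w)\cdot(gw^{-1})(r)\cdot gw^{-1}.
\]
The summand $Rw$ is preserved exactly when $w^2=g$. In that case $\Theta$ acts
on it as $\det(w)\,w$ acts on $R$. This gives the right-hand side.
$\Box$
\medbreak

\noindent
{\it Proof of Theorem~\ref{typeB}.}
Let $W$ be the group of signed permutations of $n$ letters. Consider the
Hilbert scheme of $|\kappa|+2n$ points in $\C^2$ and its fixed locus under
$\pm1$. Let $X$ be the component that contains the monomial ideals $I_\lambda$
with $\core\lambda=\kappa$. It is a symplectic resolution of $\Spec R^W$, and
its $\mathbb T$-fixed points are these ideals \cite{H3}. The cotangent weights
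of the Hilbert scheme at $I_\lambda$ are the monomials $q^{a+1}t^{-l}$ and
$q^{-a}t^{l+1}$. Those fixed by $\pm1$ come from the cells of even hook
length, so $D_{I_\lambda}$ is the product in the denominator of \eqref{eqB}.

The Frobenius characteristic of a class function $\psi$ on $W$ is
\[
\frac1{|W|}\sum_{g\in W}\psi(g)\prod p_k^\eta,\qquad
p_k^\pm=p_k(x)\pm p_k(y),
\]
where the product is over the cycles of $g$, and $k$ and $\eta$ are the length
and the sign of a cycle. The trivial character goes to $s_{(n)}(x)$ and $\det$
goes to $s_{(1^n)}(y)$. By the theorem of Bezrukavnikov and Finkelberg
\cite{BF} (see also \cite{Lo}), $X$ carries a Procesi bundle whose fibre at
$I_\lambda$ has Frobenius characteristic $H_\lambda(x,y;q,t)$. In particular
$T_{I_\lambda}=T_\lambda$.

Apply the Frobenius characteristic to \eqref{eqtrace} and sum over $n$. The
left-hand side becomes that of \eqref{eqB}. On the right, a cycle of $w$ of
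length $k$ and sign $\eta$ contributes the factor
\[
\frac{(-1)^{k-1}\eta}{(1-\eta q^k)(1-\eta t^k)} .
\]
If $k$ is odd, the square of this cycle is one positive cycle of length $k$.
If $k=2j$, it consists of two cycles of length $j$ and sign $\eta$. By the
exponential formula, the logarithm of the sum over $n$ is
\begin{align*}
&\sum_{k\text{ odd}}\sum_{\eta=\pm1}
\frac{\eta\,p_k^+}{2k(1-\eta q^k)(1-\eta t^k)}
-\sum_{j\ge1}\sum_{\eta=\pm1}
\frac{\eta\,(p_j^\eta)^2}{4j(1-\eta q^{2j})(1-\eta t^{2j})}\\
&\quad=\sum_{k\text{ odd}}\frac{(q^k+t^k)\,p_k^+}{k(1-q^{2k})(1-t^{2k})}
-\sum_{j\ge1}\frac{(q^{2j}+t^{2j})\,(p_j(x)^2+p_j(y)^2)}
{2j(1-q^{4j})(1-t^{4j})}\\
&\qquad-\sum_{j\ge1}\frac{(1+q^{2j}t^{2j})\,p_j(x)p_j(y)}
{j(1-q^{4j})(1-t^{4j})}.
\end{align*}
Now use
\[
\log(z;q,t)_\infty=-\sum_{k\ge1}\frac{z^k}{k(1-q^k)(1-t^k)} .
\]
The last of the three sums gives the product over $x_iy_j$ in \eqref{eqB}. In
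the middle sum write
\[
p_j(x)^2=p_{2j}(x)+2\sum_{i<i'}(x_ix_{i'})^j,
\]
and similarly for $y$. The terms with $i<i'$ give the double products in
$K(x)$ and $K(y)$. The terms $p_{2j}$ combine with the first sum to give
\[
\sum_{k\ge1}\frac{(-1)^{k-1}(q^k+t^k)\,p_k^+}{k(1-q^{2k})(1-t^{2k})},
\]
which is the logarithm of the single products in $K(x)K(y)$. This proves the
theorem.
$\Box$

\begin{rem}
For $W=\mathfrak S_n$, take the Hilbert scheme of $n$ points with Haiman's
Procesi bundle \cite{H1}, \cite{H2}. Its fibres give the modified Macdonald
polynomials $\widetilde H_\lambda$. With $n(\lambda)=\sum_i(i-1)\lambda_i$,
Theorem~\ref{trace} becomes
\[
\sum_\lambda\frac{\widetilde H_\lambda(x;q^2,t^2)}
{q^{n(\lambda')}t^{n(\lambda)}\prod_{\alpha\in\lambda}D_\alpha}
=\prod_i(-x_i;q,t)_\infty\prod_{i<j}(x_ix_j;q^2,t^2)_\infty .
\]
After the usual plethystic substitution this is Kawanaka's conjecture, first
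proved in \cite{LSW}. The proof of Lemma~\ref{selfdual} uses that all
reflections have order two, so our method gives no such formula for wreath
Macdonald polynomials of order three or more.
\end{rem}

\end{document}
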